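\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\BB{\mathcal B}
\def\CC{\mathcal C}
\def\EE{\mathcal E}
\def\JJ{\mathcal J}
\def\HH{\mathcal H}
\def\QQ{\mathcal Q}
\def\RR{\mathcal R}
\def\us{\underline{s}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\area{\operatorname{area}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Hausdorff measure of hairs]{Hausdorff measure of hairs without endpoints in the Eremenko--Lyubich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler and Wang found gauge functions for which the hairs without endpoints of $\lambda e^z$, $0<\lambda<1/e$, have zero Hausdorff measure, and others for which the measure is infinite. We determine this measure for every gauge function and every function of finite order in the Eremenko--Lyubich class. It is either zero or not $\sigma$-finite, and the answer does not depend on the entire function. The criterion remains true for compositions and for sufficiently small infinite order, but it fails if $\log\log M(r,f)$ is allowed to grow like $\log r\log\log r$. We also find the exact factor by which growth of this kind changes the gauge.
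\end{abstract}
\maketitle

\section{Introduction and main results}

Let $f$ be a transcendental entire function. Its \emph{Julia set} $\JJ(f)$ consists of the points having no neighborhood in which the iterates $f^n$ are normal. The function belongs to the \emph{Eremenko--Lyubich class} $\BB$ if its critical and finite asymptotic values form a bounded set. In this case all points whose orbits tend to $\infty$ lie in $\JJ(f)$; see~\cite{EL}.

The model example is $E(z)=\lambda e^z$ with $0<\lambda<1/e$. We fix such a $\lambda$ and denote the real repelling fixed point of $E$ by $\beta$. By the work of Devaney and Krych~\cite{DK}, the components of $\JJ(E)$ are curves to $\infty$, the \emph{hairs}, each with one finite endpoint. Let $\CC$ denote the set of these endpoints. The Hausdorff dimension of $\JJ(E)$ is $2$ by a theorem of McMullen~\cite{McM}, whereas Karpi\'nska~\cite{Kar} discovered that $\JJ(E)\setminus\CC$ has dimension~$1$. Her result was extended to all exponential maps by Schleicher and Zimmer~\cite{SZ} and to cosine maps by Rottenfu{\ss}er and Schleicher~\cite{RS}. Bara\'nski~\cite{Bar2} proved it for all $f\in\BB$ of finite order which are of \emph{disjoint type}, that is, whose singular values lie in a compact subset of the immediate basin of an attracting fixed point.

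Finer information is given by the Hausdorff measures $\HH^h$. Here a \emph{gauge function} $h$ is any positive non-decreasing function on an interval $(0,t_0)$ with $h(t)\to0$ as $t\to0$. For the Julia sets of functions of finite order in $\BB$ these measures were studied by Peter~\cite{Pet}. For the hairs of $E$, Bergweiler and Wang~\cite[Theorems~1.1 and~1.2]{BW} proved that if $s>1$, then
\begin{equation}\label{bw}
\HH^h(\JJ(E)\setminus\CC)=
\begin{cases}
0&\text{for } h(t)=t/(\log(1/t))^s,\\
\infty&\text{for } h(t)=t/L^s(1/t).
\end{cases}
\end{equation}
The functions $L^s$ are the fractional iterates of $L(x)=E^{-1}(x)=\log x-\log\lambda$; see section~\ref{towers}.

We replace~\eqref{bw} by a necessary and sufficient condition which holds for all functions of finite order in $\BB$, with no assumption on the orbits of the singular values. In this generality we define the set of \emph{hairs without endpoints} by
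\[
\RR(f)=\bigcup_\gamma \gamma((0,1)),
\]
where $\gamma\colon[0,1]\to\C$ ranges over all injective curves on which $f^n\to\infty$ uniformly. This set contains the dynamic rays of Rottenfu{\ss}er, R\"uckert, Rempe and Schleicher~\cite{RRRS}. If $f$ has finite order and is of disjoint type, then each component of $\JJ(f)$ is such a ray together with its endpoint~\cite{Bar1,RRRS}. So $\RR(f)$ is then the set considered by Bara\'nski, and in particular $\RR(E)=\JJ(E)\setminus\CC$.

For $\beta<v<u$ we define a gauge function by
\[
h_{u,v}(t)=\frac{t}{E^n(v)}\quad\text{for }\frac1{E^{n+1}(u)}<t\le\frac1{E^n(u)},\quad n\ge0 .
\]
We call a gauge function $h$ \emph{large} if there exist $\beta<v<u$ such that $h(t)\ge h_{u,v}(t)$ for all $t$ near $0$. Otherwise we call it \emph{small}.

\begin{theorem}\label{thm1}
Let $f$ be a function of finite order in $\BB$, or a finite composition of such functions, and let $h$ be a gauge function.
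\begin{itemize}
\item[$(i)$] If $h$ is small, then $\HH^h(\RR(f))=0$.
\item[$(ii)$] If $h$ is large and $U$ is an open set meeting $\JJ(f)$, then $\HH^h$ is not $\sigma$-finite on $\RR(f)\cap U$.
\end{itemize}
\end{theorem}

The function $t/L^s(1/t)$ is large for $s>1$, as one sees by taking $v=L^{s-1}(u)$. The function $t/(\log(1/t))^s$ is small for every $s>0$, as one sees by taking $t=2/E^{n+1}(u)$ and using Lemma~\ref{tower} below. Thus both parts of~\eqref{bw} hold for all functions in Theorem~\ref{thm1}, the first one for all $s>0$.

It is natural to ask whether finite order is needed. Some growth condition is, since there are $f\in\BB$ whose Julia set contains no arc~\cite{RRRS}. By a \emph{weight} we mean a continuous non-decreasing function $\omega\colon[2,\infty)\to[1,\infty)$ with $\omega(x^2)=O(\omega(x))$. Let $\BB_\omega$ be the class of finite compositions of functions $f\in\BB$ whose maximum modulus satisfies
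\begin{equation}\label{growth}
\log\log M(r,f)=O(\omega(\log r)\log r)\quad\text{as } r\to\infty .
\end{equation}
Theorem~\ref{thm1} is the case $\omega=1$ of the next result.

\begin{theorem}\label{thm2}
Let $\omega$ be a weight and $f\in\BB_\omega$. Then statement $(ii)$ of Theorem~\ref{thm1} holds for $f$. If $\omega(x)=O(L^s(x))$ for some $s>1$, then so does statement~$(i)$.
\end{theorem}

For example, the full criterion holds if $f\in\BB$ and $\log\log M(r,f)/\log r$ is bounded by a power of $\log\log\log r$. For arbitrary weights the gauge has to be corrected by exactly the factor $\sqrt{\omega(1/t)}$. Put
\[
h^\omega(t)=\frac{h(t)}{\sqrt{\omega(1/t)}} .
\]

\begin{theorem}\label{thm3}
Let $\omega$ be a weight.
\begin{itemize}
\item[$(i)$] If $h$ is small and $h(t)/t$ is non-decreasing, then $\HH^{h^\omega}(\RR(f))=0$ for all $f\in\BB_\omega$.
\item[$(ii)$] There exists $f\in\BB$ satisfying~\eqref{growth} such that, for every large $h$, the measure $\HH^{h^\omega}$ is not $\sigma$-finite on $\RR(f)$.
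\end{itemize}
\end{theorem}

Let $\kappa\ge0$ and take $\omega(x)=(\log x)^\kappa$ for $x\ge e$. Since $h(t)=t$ is large, we find that $\RR(f)$ has measure zero with respect to $t/(\log(1/t))^s$ for all $f\in\BB$ with
\[
\log\log M(r,f)=O\bigl(\log r\,(\log\log r)^\kappa\bigr)
\]
\emph{if and only if} $s>\kappa/2$. In particular, the hairs without endpoints of all these functions have dimension~$1$. The case $\kappa=1$ shows that the hypothesis $s>1$ in Theorem~\ref{thm2} cannot be weakened to $s\ge1$. We do not treat growth faster than that allowed by weights.

We briefly describe the proofs. The tracts of $f$ may spiral, they may have narrow passages and long side branches, and there may be infinitely many of them. So the explicit description of the hairs in~\cite{BW} is not available. We order each hair by a potential as in~\cite{SZ}, using a variant of the head-start argument of~\cite{RRRS}. A point which is not an endpoint then has a slower companion on its hair. As in~\cite{Kar,Bar2,BW}, this confines its orbit to thin regions. We count these regions by a length--area argument modelled on the Denjoy--Carleman--Ahlfors theorem. A second length--area argument bounds their length and produces the factor~$\sqrt\omega$.

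Sections~\ref{hausdorff} and~\ref{towers} contain preliminaries on Hausdorff measure and on iterates of $E$. The geometry of the tracts is studied in section~\ref{tracts} and the potential in section~\ref{hairs}. In section~\ref{covering} we construct the coverings needed for the upper bounds. We prove Theorems~\ref{thm1} and~\ref{thm2} in section~\ref{proof12} and Theorem~\ref{thm3} in section~\ref{proof3}.

\section{Hausdorff measure}\label{hausdorff}

We write $D(z,r)$ and $\overline D(z,r)$ for open and closed disks. For a gauge function $h$, extended by $h(0)=0$, and $A\subset\C$ one defines
\[
\HH^h(A)=\lim_{\delta\to0}\ \inf\Bigl\{\sum_k h(\diam A_k)\colon A\subset\bigcup_kA_k,\ \diam A_k\le\delta\Bigr\}.
\]
We say that $\HH^h$ is $\sigma$-finite on $A$ if $A$ is a countable union of sets of finite measure.

\begin{lemma}\label{measure}
Let $h$ and $\tilde h$ be gauge functions.
\begin{itemize}
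\item[$(a)$] If $\HH^{\tilde h}(A)>0$ and $\tilde h(t)=o(h(t))$ as $t\to0$, then $\HH^h$ is not $\sigma$-finite on $A$.
\item[$(b)$] Having zero $\HH^h$-measure, and having $\sigma$-finite $\HH^h$-measure, are preserved by taking images and preimages under non-constant entire functions.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(a)$ holds since sets of finite $\HH^h$-measure have $\HH^{\tilde h}$-measure zero. A plane set of diameter at most $Kt$ is the union of $N$ sets of diameter at most $t$, with $N$ depending only on $K$. Hence a Lipschitz map increases $\HH^h$ at most by a constant factor, even if $h$ is not doubling. Part $(b)$ follows, because entire functions and their local inverses are locally Lipschitz and there are only countably many critical points.
\end{proof}

\section{Iterated exponentials and weights}\label{towers}

The letters $a,b,p,q,u,v$ will denote numbers in $(\beta,\infty)$, and for these letters we write $a_n=E^n(a)$, $b_n=E^n(b)$, and so on. Note that $\log a_{n+1}=a_n+\log\lambda<a_n$.

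\begin{lemma}\label{tower}
Let $\beta<v<u$ and $C>0$. Then, as $n\to\infty$,
\[
v_n^C=o(u_n),\qquad \exp(v_{n-1}^C)=o(u_n),\qquad v_0v_1\cdots v_{n-1}=O(v_n).
\]
\end{lemma}

\begin{proof}
Since $E'\ge\beta>1$ on $[\beta,\infty)$, we have $u_n-v_n\to\infty$. Thus $u_{n+1}/v_{n+1}=e^{u_n-v_n}\to\infty$ and hence $u_n-Cv_n\to\infty$. Exponentiating gives the first claim. This in turn yields $u_n-v_n^C\to\infty$ and so the second claim. The third holds since $v_{n+1}\ge v_n^2$ for large $n$.
\end{proof}

For a positive sequence $(\xi_n)$ we write $\xi_n\preceq v_n$ if $\xi_n=o(p_n)$ for every $p>v$. By Lemma~\ref{tower}, the sequences with this property include $v_n$, $\exp(v_{n-1}^C)$ and $C^n$. They are closed under sums, products and positive powers, and $\xi_n\preceq v_n$ implies $\xi_1\cdots\xi_n\preceq v_n$.

Let $S$ be the solution of Schr\"oder's equation $S(\beta z)=E(S(z))$ with $S(0)=\beta$ and $S'(0)=1$. It maps $(0,\infty)$ increasingly onto $(\beta,\infty)$. As in~\cite{BW}, the fractional iterates are $E^s(x)=S(\beta^sS^{-1}(x))$ and $L^s=E^{-s}$. We only use that these are increasing bijections of $(\beta,\infty)$ with $L^r\circ L^s=L^{r+s}$, and that $L^s(x)<x$ for $s>0$.

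If $\omega$ is a weight, then iterating $\omega(x^2)\le C\omega(x)$ gives constants $C,\nu>0$ such that
\begin{equation}\label{weight}
\omega(y)\le C\Bigl(\frac{\log y}{\log x}\Bigr)^{\nu}\omega(x)\quad\text{and}\quad \omega(y)\le C(\log y)^\nu\quad\text{for }2\le x\le y .
\end{equation}

\section{The logarithmic change of variable}\label{tracts}

Let $f=f_{d-1}\circ\dots\circ f_0$, where each $f_j\in\BB$ satisfies~\eqref{growth}, and put $f_{n+d}=f_n$ for $n\ge0$. Replacing $f_j(z)$ by $f_j(Rz)/R$ with a large $R$ changes $f$ by a linear conjugation. By Lemma~\ref{measure} we may thus assume that $f_j(0)$ and the singular values of $f_j$ lie in $D(0,1/2)$. From now on $c$ and $C$ denote positive constants which depend only on $\omega$ and the $f_j$, and which may change from one occurrence to the next.

We recall the following facts from~\cite[Section~2]{EL}. Let $H=\{\zeta\colon\re\zeta>0\}$. On the set $\{z\colon|f_n(e^z)|>1\}$ there is a holomorphic function $F_n$ with $\exp F_n(z)=f_n(e^z)$. We choose it $2\pi i$-periodic and such that $F_{n+d}=F_n$. The components $T$ of its domain are called \emph{tracts}. The translates $T+2\pi ik$, $k\in\Z$, are pairwise disjoint tracts; the word \emph{translate} will always refer to these translations. The map $F_n\colon T\to H$ is conformal, and its inverse $\phi_T$ satisfies
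\begin{equation}\label{el}
|\phi_T'(\zeta)|\le\frac{4\pi}{\re\zeta}.
\end{equation}
Integrating along a hyperbolic geodesic of $H$ we obtain
\begin{equation}\label{hyp}
|\phi_T(\zeta)-\phi_T(\zeta')|\le8\pi\log\Bigl(1+\frac{|\zeta-\zeta'|}{\sqrt{\re\zeta\,\re\zeta'}}\Bigr).
\end{equation}
By~\eqref{growth} there is $A\ge1$ such that, with $g(x)=Ax\,\omega(x)$,
\begin{equation}\label{g}
\re F_n(z)\le\exp g(x)\quad\text{if }\re z\le x\text{ and }x\ge2 .
\end{equation}
Taking $x=\tau/(2A\omega(\tau))$ we deduce that, for large $\tau$ and all tracts $T$,
\begin{equation}\label{ginv}
\re\phi_T(\zeta)\ge\frac{\tau}{2A\omega(\tau)}\quad\text{if }\re\zeta\ge e^\tau .
\end{equation}

For each $n$ we fix a tract $T_n^*$ of $F_n$, with $T^*_{n+d}=T_n^*$, and write $\phi_n=\phi_{T_n^*}$. We also fix $x_*>\max\{\beta^3,16\pi\}$ so large that the finitely many elementary inequalities for $x\ge x_*$ used in this section and the next are valid. The constants $C$ in these sections do not depend on $x_*$. In particular,
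\begin{equation}\label{cube}
g(x)\le x^2\quad\text{and}\quad(\exp g(x))^3<E(x^3)\quad\text{for }x\ge x_* .
\end{equation}
For $a\ge x_*^3$ let $H_n(a)=\{\zeta\colon\re\zeta\ge a_n^{1/3}\}$. By~\eqref{el}, \eqref{g} and~\eqref{cube}, every tract $T$ satisfies
\begin{equation}\label{halfplanes}
\phi_T(H_{n+1}(a))\subset H_n(a)\quad\text{and}\quad|\phi_T'|\le1\text{ on }H_{n+1}(a).
\end{equation}

For finite order the next lemma is the bounded slope property of~\cite[Section~5]{RRRS}.

\begin{lemma}\label{slope}
Let $K$ be a connected subset of a tract, with $\re z\ge x_*$ on $K$. Then $|z-w|\le Cg(\max\{\re z,\re w\})$ for $z,w\in K$.
\end{lemma}

\begin{proof}
Let the tract belong to $F_n$ and put $\gamma(\tau)=\phi_n(e^\tau)$ for $\tau\ge0$. Then $\re\gamma(\tau)\to\infty$ by~\eqref{ginv}. Let $x'=\max\{2,\re\gamma(0)\}$; we may assume that $x_*>x'$. Let $\Gamma$ be the part of $\gamma$ after its last visit to the line $\re z=x'$. On $\Gamma$ we have, by~\eqref{el} and~\eqref{g},
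\[
|\gamma(\tau)|\le|\gamma(0)|+4\pi\tau\le C_1g(\re\gamma(\tau))
\]
with a constant $C_1$. Hence the cross-cut $\Gamma$ of the half-plane $\re z>x'$ separates the points with $\im z>C_1g(\re z)$ from those with $\im z<-C_1g(\re z)$. Let $M=\max\{\re z,\re w\}$. If $|\im(z-w)|>2C_1g(M)+4\pi$, then two different translates of $\Gamma$ separate $z$ from $w$, so both meet $K$. This is impossible, as they lie in different tracts. Finally, $|\re(z-w)|\le M\le g(M)$.
\end{proof}

\begin{lemma}\label{cells}
Let $y\ge x_*$ and $n\ge0$. The set $W=\{z\colon\re z\le y,\ \re F_n(z)\ge1\}$ is the union of the translates of at most $C\omega(y)$ sets $Q$, each of which lies in one tract and satisfies
\[
\diam Q\le y^2\quad\text{and}\quad\diam F_n(Q)\le\exp(y^2).
\]
\end{lemma}

We call these sets and their translates the \emph{cells} of $F_n$ at height $y$.

\begin{proof}
Select one tract from each class of translates and put $R=2\exp g(2y)$. Consider pairs $(T_j,\zeta_j)$, $1\le j\le N$, where $T_j$ is a selected tract, $\zeta_j\in F_n(W\cap T_j)$, and $|\zeta_j-\zeta_k|>2R$ whenever $j\ne k$ and $T_j=T_k$. Let
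\[
S_j=\{\zeta_j+re^{i\theta}\colon1\le r\le R,\ |\theta|\le\pi/4\},\qquad\Pi=\{z\colon 3y/2<\re z<2y\}.
\]
The real part of $\phi_{T_j}(\zeta_j+re^{i\theta})$ is at most $y+4\pi\le3y/2$ for $r=1$ by~\eqref{el}, and it exceeds $2y$ for $r=R$ by~\eqref{g}. So the image of each radial segment of $S_j$ crosses $\Pi$. The Cauchy--Schwarz inequality gives
\[
\frac{y^2}4\le\log R\int|\phi_{T_j}'(\zeta_j+re^{i\theta})|^2\,r\,dr,
\]
where we integrate over those $r\in[1,R]$ for which the image point is in $\Pi$. Integration over $\theta$ yields $\area(\phi_{T_j}(S_j)\cap\Pi)\ge\pi y^2/(8\log R)$. The sets $\phi_{T_j}(S_j)$ and all their translates are pairwise disjoint, so these areas add up to at most $\pi y$. Hence $N\le8(\log R)/y\le C\omega(y)$.

Now take a maximal system of pairs and put $Q_j=W\cap\phi_{T_j}(H\cap\overline D(\zeta_j,2R))$. By maximality, the translates of the $Q_j$ cover $W$. We have $\diam F_n(Q_j)\le4R$, and $\diam Q_j\le8\pi\log(1+4R)$ by~\eqref{hyp}. The claim follows since $g(2y)=o(y^2)$.
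\end{proof}

\section{Hairs and endpoints}\label{hairs}

For a point $z$ we write $z_0=z$, $z_{n+1}=F_n(z_n)$ and $x_n=\re z_n$, as long as this is defined. The orbit of a point $w$ is denoted by $(w_n)$. Let $\EE$ be the set of all $z$ for which $z_n$ is defined and $x_n\ge x_*$ for all $n\ge0$. For $z\in\EE$ the sequence $L^n(x_n^3)$ is non-increasing by~\eqref{g} and~\eqref{cube}. We call
\[
P(z)=\lim_{n\to\infty}L^n(x_n^3)\in[\beta,\infty)
\]
the \emph{potential} of $z$. Since $x_n^3\ge E^n(P(z))$, the definition and Lemma~\ref{tower} show that, for large $n$,
\begin{equation}\label{pot}
x_n\ge a_n\ \text{ if }\beta<a<P(z),\qquad x_n\le b_n\ \text{ if }b>P(z).
\end{equation}

\begin{lemma}\label{order}
The potential is continuous and injective on every connected subset $K$ of $\EE$.
\end{lemma}

\begin{proof}
For each $n$ the set $\{z_n\colon z\in K\}$ is connected and thus lies in one tract. Let $z,w\in K$ be distinct. Put $D_n=|z_n-w_n|>0$, and let $m_n$ be the smaller and $M_n$ the larger of $\re z_n$ and $\re w_n$. By~\eqref{hyp} and Lemma~\ref{slope},
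\begin{equation}\label{D}
D_n\le8\pi\log\Bigl(1+\frac{D_{n+1}}{\sqrt{m_{n+1}M_{n+1}}}\Bigr),\qquad M_n-m_n\le D_n\le Cg(M_n).
\end{equation}
Also $\log M_{n+1}\le M_n^2$, so that $\omega(M_{n+1})\le CM_n^{2\nu}$.

We first show that, after possibly interchanging $z$ and $w$, there is $N$ with
\begin{equation}\label{head}
\re z_N>(\re w_N)^9 .
\end{equation}
By~\eqref{D} we have $D_{n+1}\ge m_{n+1}D_n/(8\pi)\ge2D_n$. Thus $D_n\to\infty$ and $M_n\to\infty$. For large $n$ it follows that $D_n\ge m_n$, and hence that $D_n\ge M_n/2$. Using~\eqref{D} again we find
\[
\frac{M_n}2\le8\pi\log\Bigl(1+C\omega(M_{n+1})\sqrt{\frac{M_{n+1}}{m_{n+1}}}\Bigr)\le4\pi\log\frac{M_{n+1}}{m_{n+1}}+C\log M_n .
\]
So $\log(M_{n+1}/m_{n+1})\ge M_n/26$ for large $n$, and
\[
g(m_{n+1})/M_{n+1}\le CM_n^{2\nu}e^{-M_n/26}\to0 .
\]
Hence $9g(m_n)<M_n/26\le\log M_{n+1}$ for some large $n$. If the points are labelled so that $\re w_n=m_n$, then $\log\re w_{n+1}\le g(m_n)$, and~\eqref{head} holds with $N=n+1$.

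Next suppose that~\eqref{head} holds for some $N\ge0$. Then $D_N\ge x_N/2$, while $D_N\le16\pi\log M_{N+1}$ by~\eqref{D}. Therefore
\[
\log M_{N+1}\ge x_N/101>9x_N^{2/9}\ge9\log\re w_{N+1}.
\]
Thus~\eqref{head} holds for $N+1$, and $x_{N+1}^{1/3}\ge\exp(x_N/303)\ge E(x_N^{1/3})$. By induction, $L^n(x_n^{1/3})$ is non-decreasing for $n\ge N$, and
\begin{equation}\label{squeeze}
L^n(x_n^{1/3})\le P(z)\le L^n(x_n^3)\quad\text{for }n\ge N .
\end{equation}
In particular $P(z)\ge L^N(x_N^{1/3})>L^N((\re w_N)^3)\ge P(w)$. So $P$ is injective on $K$.

As a decreasing limit of continuous functions, $P$ is upper semicontinuous. Hence $P|_K$ is continuous at a point where it is minimal. If $z\in K$ is any other point, choose $w\in K$ with $P(w)<P(z)$. Then~\eqref{head} holds for some $N$. This is an open condition on $z$, so~\eqref{squeeze} holds in a neighborhood of $z$ in $K$. The outer terms of~\eqref{squeeze} differ by at most $\beta^{2-n}\log9$ for $n\ge2$, because $L^2(x^3)-L^2(x^{1/3})\le\log9$ and $L'\le1/\beta$ on $[\beta,\infty)$. So $P$ is a uniform limit of continuous functions in this neighborhood.
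\end{proof}

We now construct hairs. Let $x_*^3\le a<b$ and
\[
\Omega_n=\{\zeta\colon a_n^{1/3}\le\re\zeta\le b_n^2,\ |\im\zeta|\le100\,g(\re\zeta)\}.
\]
For a sequence $\us=(s_n)_{n\ge0}$ of integers with $|s_n|\le a_n^{1/3}$ we put
\[
\psi_n=\phi_n+2\pi is_n,\qquad\Psi_n=\psi_0\circ\dots\circ\psi_{n-1},
\]
and let $K(\us)$ be the set of all $z$ with $z_n\in\Omega_n\cap(T_n^*+2\pi is_n)$ for all $n\ge0$.

\begin{lemma}\label{arcs}
The set $K(\us)$ is an arc. It contains a point with $\re z\le a^2$ and $P(z)\le a$, and a point with $\re z\ge b^{1/3}$ and $P(z)\ge b$. If $z\in K(\us)$ is not an end of this arc, then $e^z\in\RR(f)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\Omega_{n+1}$ and $z=\psi_n(\zeta)$. By~\eqref{hyp},
\[
|\phi_n(\zeta)|\le|\phi_n(1)|+16\pi\log\re\zeta\le60\log\re\zeta .
\]
We have $\re z\ge a_n^{1/3}$ by~\eqref{halfplanes}, and $\re z\le120\,b_n\le b_n^2$. Moreover, \eqref{g} gives $|\im z|\le60\,g(\re z)+2\pi\re z\le100\,g(\re z)$. Thus $\psi_n(\Omega_{n+1})\subset\Omega_n$. So $K(\us)=\bigcap_n\Psi_n(\Omega_n)$ is a nested intersection of continua and hence a continuum.

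In the same way, $\re\zeta\le a_{n+1}^2$ implies $\re z\le a_n^2$, and $\re\zeta\ge b_{n+1}^{1/3}$ implies $\re z\ge b_n^{1/3}$. By compactness, $K(\us)$ contains a point with $x_n\le a_n^2$ for all $n$ and a point with $x_n\ge b_n^{1/3}$ for all $n$. The first has potential at most $a$, by~\eqref{pot} and Lemma~\ref{tower}, and the second has potential at least $b$. By Lemma~\ref{order}, $P$ is a homeomorphism from $K(\us)$ onto a non-degenerate interval. Finally, $\exp$ is injective on $K(\us)$, and $\log|f^n(e^z)|=x_{nd}\ge a_{nd}^{1/3}$ there.
\end{proof}

\section{A covering of the hairs}\label{covering}

Let $x_*^3\le v<a<b<E(v)$, let $\QQ_k$ be the family of cells of $F_k$ at height $v_k$, and let $Q_0\in\QQ_0$. We denote by $Y=Y(v,a,b,Q_0)$ the set of all $z$ for which there is $w\in Q_0$ such that $z$ and $w$ lie in a common connected subset of $\EE$ and
\begin{equation}\label{Y}
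\re w_n\le v_n\quad\text{and}\quad a_n\le x_n\le b_n\quad\text{for all }n\ge0 .
\end{equation}

\begin{lemma}\label{reduction}
Let $h$ be a gauge function and $0<\varepsilon\le1$. If $\HH^h(Y)=0$ for all sets $Y$ as above with $b<E^\varepsilon(v)$, then $\HH^h(\RR(f))=0$.
\end{lemma}

\begin{proof}
Let $\zeta\in\RR(f)$. Discarding a countable set, we may assume that $\zeta$ is not a critical point of any iterate. On an arc where $f^n\to\infty$ uniformly, the compositions $f_n\circ\dots\circ f_0$ also tend to $\infty$ uniformly, since the $f_j$ are bounded on bounded sets. Hence $f^k(\zeta)=e^z$ for some $k$, where $z$ lies on an arc in $\EE$ and is not one of its ends. By Lemma~\ref{order} the potential is strictly monotone along this arc, so the arc contains a point $w$ with $P(w)<P(z)$. Choose rational numbers $v,a,b$ with
\[
P(w)<v<a<P(z)<b<E^\varepsilon(v).
\]
By~\eqref{pot}, the inequalities in~\eqref{Y} hold for large $n$. If $N$ is a large multiple of $d$, then $z_N\in Y(v_N,a_N,b_N,Q_0)$ for some cell $Q_0$, and $b_N<E^\varepsilon(v_N)$. Only countably many sets $Y$ arise in this way, so the claim follows from Lemma~\ref{measure}$(b)$.
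\end{proof}

We fix $Y$ and put
\[
Y_n(X)=\{z\in Y\colon X\le\log x_{n+2}\le X^2\}.
\]
Let $\mathcal X_n$ be the set of numbers $X=2^{2^j}$, $j=0,1,2,\dots$, for which $Y_n(X)\neq\emptyset$. The corresponding sets cover $Y$. For large $n$ it follows from~\eqref{Y} that
\begin{equation}\label{X}
a_{n+1}^{1/3}\le X\le b_{n+1}\ \text{ for }X\in\mathcal X_n,\qquad\#\mathcal X_n\le Cb_{n-1}\le Cv_n .
\end{equation}

\begin{lemma}\label{cover}
Let $p>v$. If $n$ is large, $X\in\mathcal X_n$ and $X^{-1/4}\le t\le1$, then $Y_n(X)$ can be covered by at most $p_n\sqrt{\omega(X)}/t$ disks of diameter $t$.
\end{lemma}

\begin{proof}
\emph{Step 1: division into groups.} For each $z\in Y$ choose $w$ as in the definition of $Y$, and choose cells $Q_k\in\QQ_k$ with $w_k\in Q_k$ for $k\ge1$. Then $Q_k$ meets $F_{k-1}(Q_{k-1})$. If two cells $Q$ and $Q+2\pi il$ of $\QQ_k$ both meet this set, then by Lemma~\ref{cells}
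\begin{equation}\label{Delta}
2\pi|l|\le\Delta_k:=\exp(v_{k-1}^2)+v_k^2 .
\end{equation}
Given $Q_{k-1}$, there are thus at most $C\omega(v_k)\Delta_k$ possibilities for $Q_k$. We put two points of $Y$ into the same group if their cells $Q_1,\dots,Q_n$ agree and their cells $Q_{n+1}$ are translates of each other. Since $\Delta_n\preceq v_n$ and $\omega(v_{n+1})\le Cv_n^\nu$, the number of groups is at most
\begin{equation}\label{groups}
C\omega(v_{n+1})\prod_{k=1}^nC\omega(v_k)\Delta_k\preceq v_n .
\end{equation}

\emph{Step 2: each group is close to one curve.} Fix a group. Let $T_k$ be the tract of $F_k$ containing $Q_k$, for $0\le k\le n$. Let $Q$ be the cell $Q_{n+1}$ of one member of the group, let $T$ be its tract, and let $\eta$ be the imaginary part of some point of $F_{n+1}(Q)$. Put
\[
\Phi=\phi_{T_0}\circ\dots\circ\phi_{T_n},\qquad\gamma(\tau)=\phi_T(e^\tau+i\eta),\qquad V=\{\zeta\colon\re\zeta>X^{1/2}\}.
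\]
For large $n$ we have $V\subset H_{n+1}(v)$ by~\eqref{X}. Hence~\eqref{el} and~\eqref{halfplanes} show that $\Phi$ is univalent in $V$, with $|\Phi'|\le4\pi X^{-1/2}$. By~\eqref{ginv},
\begin{equation}\label{xi}
\xi(\tau):=\re\gamma(\tau)\ge\frac{\tau}{2A\omega(\tau)}\ge4X^{1/2}\quad\text{for }X\le\tau\le X^2 .
\end{equation}

Let $z\in Y_n(X)$ belong to the group and put $\tau=\log x_{n+2}$. By~\eqref{Delta} we have $z_{n+1}=\phi_T(z_{n+2})+2\pi il$ with $2\pi|l|\le\Delta_{n+1}$. By periodicity, $w_{n+2}\in F_{n+1}(Q)$. So Lemmas~\ref{slope}, \ref{cells} and~\ref{tower} give
\[
|\im z_{n+2}-\eta|\le|z_{n+2}-w_{n+2}|+\exp(v_{n+1}^2)\le Cx_{n+2}\,\omega(x_{n+2}).
\]
Now~\eqref{hyp} yields
\[
|z_{n+1}-\gamma(\tau)|\le\Delta_{n+1}+8\pi\log(1+C\omega(x_{n+2}))\le\Delta_{n+1}+C\log X\le X^{1/8},
\]
where the last step uses~\eqref{X} and $\Delta_n\preceq v_n$. Thus $z_{n+1}\in V$, and since $z=\Phi(z_{n+1})$ we obtain
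\begin{equation}\label{close}
|z-\Phi(\gamma(\tau))|\le4\pi X^{-3/8}<t/4 .
\end{equation}

\emph{Step 3: the length of the curve.} By~\eqref{ginv}, the real parts in $\phi_{T_n}(V)$ are at least $y=c\log X/\omega(\log X)$. On this set the derivative of $\phi_{T_0}\circ\dots\circ\phi_{T_{n-1}}$ at $\zeta$ has modulus at most $4\pi/\re\zeta$. As $T_n$ is disjoint from its translates, it meets each vertical line in a set of length at most $2\pi$. Hence
\begin{equation}\label{area}
\area\Phi(V)\le\int_y^\infty2\pi\Bigl(\frac{4\pi}x\Bigr)^2dx\le C\,\frac{\omega(\log X)}{\log X}.
\end{equation}

The formula for $\gamma$ defines a univalent function in the strip $|\im\tau|<\pi/2$. Consider the points
\[
\zeta=\gamma(\tau+i\theta)+2\pi ik,\qquad X\le\tau\le X^2,\quad|\theta|\le1,\quad k\in\Z,\quad|k|\le\xi(\tau)/20 .
\]
Different triples $(\tau,\theta,k)$ give different points. By~\eqref{el} we have $|\zeta-\gamma(\tau)|\le C+\pi\xi(\tau)/10\le\xi(\tau)/2$, while $D(\gamma(\tau),3\xi(\tau)/4)\subset V$ by~\eqref{xi}. Koebe's distortion theorem, applied to $\Phi$ and to $\gamma$, gives $|\Phi'(\zeta)\gamma'(\tau+i\theta)|\ge c|(\Phi\circ\gamma)'(\tau)|$. Squaring, summing over $k$ and integrating over $\theta$ and $\tau$, we find that
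\[
\area\Phi(V)\ge c\int_X^{X^2}\xi(\tau)\,|(\Phi\circ\gamma)'(\tau)|^2\,d\tau .
\]
Let $\ell$ be the length of $\Phi\circ\gamma$ on $[X,X^2]$. By the Cauchy--Schwarz inequality, \eqref{xi} and~\eqref{area},
\[
\ell^2\le C\area\Phi(V)\int_X^{X^2}\frac{d\tau}{\xi(\tau)}\le C\omega(\log X)\,\omega(X^2)\le Cv_n^\nu\,\omega(X).
\]
Here we used that $\omega(\log X)\le\omega(b_n)\le Cb_{n-1}^\nu\le Cv_n^\nu$.

By~\eqref{close}, the points of $Y_n(X)$ in our group are covered by at most $1+4\ell/t$ disks of diameter $t$. Together with~\eqref{groups} this proves the lemma.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{proof12}

It suffices to prove Theorem~\ref{thm2}.

\begin{proof}[Proof of statement $(i)$]
Let $\omega=O(L^s)$ with $s>1$ and let $h$ be small. We apply Lemma~\ref{reduction} with $\varepsilon=\min\{s-1,1\}$. Given $Y$ with $b<E^\varepsilon(v)$, choose $v<p<q<u<a$. Since $h$ is small, for infinitely many $n$ there is $t_n$ with
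\begin{equation}\label{small}
1/u_{n+1}<t_n\le1/u_n\quad\text{and}\quad h(t_n)<t_n/q_n .
\end{equation}
Let such an $n$ be large and let $X\in\mathcal X_n$. By~\eqref{X} and Lemma~\ref{tower} we have $X^{-1/4}\le a_{n+1}^{-1/12}\le t_n$. Moreover,
\[
\omega(X)\le CL^s(b_{n+1})\le CE^n(L^\varepsilon(b))\le Cv_n .
\]
By Lemma~\ref{cover} and~\eqref{X}, the set $Y$ is covered by at most $Cv_n^{3/2}p_n/t_n$ disks of diameter $t_n$. The sum of $h$ over their diameters is at most $Cv_n^{3/2}p_n/q_n$, which tends to $0$. Thus $\HH^h(Y)=0$.
\end{proof}

\begin{proof}[Proof of statement $(ii)$]
Let $\omega$ be any weight and let $h\ge h_{u,v}$ near $0$. Choose $v<p<a<b<u$. Applying the same iterate of $E$ to all five numbers does not change $h_{u,v}$ near $0$. So we may assume that $a\ge x_*^3$ is as large as we please, and that
\begin{equation}\label{param}
b^{1/3}>8a^3\quad\text{and}\quad p_n\le a_n^{1/3}\ \text{ for all }n\ge0 .
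\end{equation}
Let $\mathcal S$ be the set of integer sequences $\us$ with $0\le s_n\le p_n$, equipped with the product $\mathbb P$ of the uniform distributions. We use the arcs $K(\us)$ of Lemma~\ref{arcs}. Different arcs can be extremely close where the tracts are narrow, so we first remove these places.

Call $z\in K(\us)$ \emph{$n$-bad} if $x_{n+1}|\phi_n'(z_{n+1})|\le b_n^{-\nu-2}$. We cover $\Omega_{n+1}$ by squares of side $2^j$ lying in the strips $2^j\le\re\zeta\le2^{j+1}$. This requires at most $Cb_n$ values of $j$, and at most $C\omega(b_{n+1}^2)\le Cb_n^\nu$ squares for each $j$. If a square contains $z_{n+1}$ for some $n$-bad $z$, then by Koebe's distortion theorem its image under $\psi_n$ has diameter at most $Cb_n^{-\nu-2}$. By~\eqref{halfplanes}, $\Psi_n$ does not increase distances in $H_n(a)$. So the $n$-bad points of $K(\us)$ are covered by sets whose diameters add up to at most $C/b_n$. We may assume that $\sum_{n\ge0}C/b_n\le1$.

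Let $G(\us)$ be the set of points of $K(\us)$, other than its ends, which are not $n$-bad for any $n$. The projection of $K(\us)$ to the real axis has length at least $b^{1/3}-a^2\ge2$. Therefore
\begin{equation}\label{content}
\sum_k\diam A_k\ge1\quad\text{for every cover $(A_k)$ of }G(\us).
\end{equation}

We claim that there is $n_0$ such that if $n\ge n_0$, $z\in G(\us)$, $z'\in G(\us')$ and $|z-z'|\le1/u_n$, then $s_k=s_k'$ for $0\le k\le n$. By~\eqref{el}, $\psi_k$ maps $D(z_{k+1},1)$ into $D(z_k,1)$, so $\Psi_n$ is univalent in $D(z_n,1)$. As $z$ is not $k$-bad for any $k$, we have $|\psi_k'(z_{k+1})|\ge b_k^{-\nu-2}b_{k+1}^{-2}$. Koebe's one quarter theorem shows that $D=D(z_n,b_n^{-\nu-2}/4)$ lies in $T_n^*+2\pi is_n$ and that
\[
\Psi_n(D)\supset D\bigl(z,\tfrac1{16}(b_0\cdots b_n)^{-\nu-4}\bigr).
\]
Since $b<u$, this radius exceeds $1/u_n$ for $n\ge n_0$. Then $z'\in\Psi_n(D)$, so $z_k'\in T_k^*+2\pi is_k$ for $k\le n$. This proves the claim.

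Let $(A_k)$ be a cover of $G=\bigcup_{\us\in\mathcal S}G(\us)$ with diameters $t_k\le1/u_{n_0}$. Sets of diameter $0$ contribute nothing to the sums below and will be ignored. If $1/u_{n+1}<t_k\le1/u_n$, then by the claim all $\us$ for which $G(\us)$ meets $A_k$ lie in one cylinder set $Z_k$ with $\mathbb P(Z_k)\le1/p_n$. By~\eqref{content}, we have $\sum_kt_k\mathbf 1_{Z_k}\ge1$ on $\mathcal S$. Integration gives
\[
1\le\sum_kt_k\,\mathbb P(Z_k)\le\sum_kh_{u,p}(t_k).
\]
Thus $\HH^{h_{u,p}}(G)\ge1$. Now $h_{u,p}=o(h)$, and $\exp G\subset\RR(f)$ by Lemma~\ref{arcs}. So $\HH^h$ is not $\sigma$-finite on $\RR(f)$, by Lemma~\ref{measure}.

Finally, let $U$ be an open set meeting $\JJ(f)$. By Montel's theorem, $\bigcup_nf^n(U)$ omits at most one point of $\C$. If $f^n(\zeta)\in\RR(f)$ and $(f^n)'(\zeta)\ne0$, then $\zeta\in\RR(f)$. Hence $\bigcup_nf^n(\RR(f)\cap U)$ contains all but countably many points of $\RR(f)$. By Lemma~\ref{measure}$(b)$, $\HH^h$ is not $\sigma$-finite on $\RR(f)\cap U$.
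\end{proof}

\section{Proof of Theorem~\ref{thm3}}\label{proof3}

\begin{proof}[Proof of $(i)$]
We apply Lemma~\ref{reduction} with $\varepsilon=1$. Given $Y$, choose $v<p<q<u<a$ and a large $n$ for which~\eqref{small} holds. For each $X\in\mathcal X_n$ we use Lemma~\ref{cover} with $t=X^{-1/4}$. Then $\omega(X)\le C\omega(1/t)$. Since $t\le t_n$, we also have $h(t)/t\le h(t_n)/t_n<1/q_n$. So the cover of $Y_n(X)$ contributes at most $Cp_n/q_n$ to the sum defining $\HH^{h^\omega}$. By~\eqref{X} the total is at most $Cv_np_n/q_n$, which tends to~$0$.
\end{proof}

For bounded $\omega$, part $(ii)$ follows from Theorem~\ref{thm1}. So let $\omega$ be unbounded. We construct a function whose tract is a zigzag of slope about $\sqrt\omega$. For $j\ge1$ put $\rho_j=2\lceil\sqrt{\omega(2^j)}\,\rceil$ and
\[
\chi(x)=\dist(\rho_jx,2^{j+1}\Z)\quad\text{for }2^j\le x\le2^{j+1}.
\]
Then $\chi$ is continuous on $[2,\infty)$. Its graph over $[2^j,2^{j+1}]$ consists of $\rho_j$ segments of slope $\pm\rho_j$ running between the heights $0$ and $2^j$. Let
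\begin{align*}
\Sigma&=\{x+iy\colon x>2,\ |y-\chi(x)|<1\},\\
\widetilde H&=\{x+iy\colon x>-14\log^+|y|\},
\end{align*}
and let $\Theta\colon\Sigma\to\widetilde H$ be a conformal map whose extension to the boundary fixes $\infty$. Note that $\exp$ is injective on $\Sigma$.

We use the following theorem of Rempe-Gillen~\cite[Theorem~1.7]{Rem}. \emph{Let $\Psi$ be a conformal map from an unbounded simply connected domain $U\subset\C$ onto $\widetilde H$ such that $\Psi(z)\to\infty$ implies $z\to\infty$. Then there is $f_*\in\BB$ with $f_*(z)=e^{\Psi(z)}+O(1/z)$ in $U$ and $f_*(z)=O(1/z)$ outside $U$, as $z\to\infty$.} We apply it with $U=\exp\Sigma$ and $\Psi(e^z)=\Theta(z)$.

\begin{lemma}
The function $f_*$ satisfies~\eqref{growth}.
\end{lemma}

\begin{proof}
For $x\ge3$ the point $x+i\chi(x)$ has distance at least $c/\sqrt{\omega(x)}$ from $\partial\Sigma$, and $|\chi'(x)|\le C\sqrt{\omega(x)}$. So the graph of $\chi$ over $[3,x+1]$ has hyperbolic length at most $Cx\,\omega(x)$ in $\Sigma$. By Koebe's growth theorem, $|\Theta|\le R_0:=\exp(Cx\,\omega(x))$ on this graph.

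Let $z\in\Sigma$ with $\re z\le x$, and suppose that $R=\re\Theta(z)>R_0$. The preimage of the ray $\Theta(z)+[0,\infty)$ meets each vertical cross-section of $\Sigma$ with real part in $(x,x+1)$. On each of these sections, which have length $2$, the function $|\Theta|$ thus takes all values in $[R_0,R]$. The Cauchy--Schwarz inequality and integration over the real part give
\[
\Bigl(\log\frac R{R_0}\Bigr)^2\le2\iint_{\{R_0<|\Theta|<R\}}\Bigl|\frac{\Theta'}{\Theta}\Bigr|^2\le4\pi\log\frac R{R_0}.
\]
Hence $\re\Theta(z)\le e^{4\pi}R_0$ whenever $\re z\le x$, and~\eqref{growth} follows.
\end{proof}

Let $f$ be a positive multiple of $f_*$, so small that $f$ is normalized as in section~\ref{tracts} and $|f|<1$ outside $\exp\Sigma$. We use the earlier notation with $d=1$. Each tract lies in a translate of $\Sigma$, so we may take $T_0^*\subset\Sigma$. Write $\phi=\phi_0$ and
\[
B_j=\{\zeta\colon2^j\le\re\zeta\le2^{j+1},\ |\im\zeta|\le2^{j+1}\}.
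\]

\begin{lemma}\label{pieces}
For large $j$ there is a finite set $I_j$ of even integers with the following properties.
\begin{itemize}
\item[$(a)$] $\#I_j\ge c2^j\rho_j^2$ and $\min I_j\ge c2^j$.
\item[$(b)$] If $k\in I_j$, then $\phi(B_k)\subset\Sigma\cap B_j$, and $c/\rho_j\le2^k|\phi'|\le C/\rho_j$ on $B_k$.
\item[$(c)$] The proportion of $k\in I_j$ for which $\phi(B_k)$ meets a given disk of radius $r\ge1/\rho_j$ is at most $Cr2^{-j}(1/\rho_j+r2^{-j})$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose an interval $J\subset[1,\infty)$ such that the arc $\phi(J)$ lies in the strip $\frac54 2^j\le\re z\le\frac742^j$ and joins its sides. Being contained in $\Sigma$, this arc has length at least $(\rho_j/2-2)(2^j-2)\ge c2^j\rho_j$. Consider the even $k\ge0$ for which $[2^k,2^{k+2}]$ meets $J$. By~\eqref{g} there are at most $C2^j\rho_j^2$ of them.

Put $\ell_k=2^k|\phi'(2^k)|$. Koebe's distortion theorem gives $\sum_k\ell_k\ge c2^j\rho_j$. Horizontal segments in $\Sigma\cap B_j$ have length at most $4/\rho_j$, so the one quarter theorem gives $\ell_k\le C/\rho_j$. It follows that at least $c2^j\rho_j^2$ of these $k$ satisfy $\ell_k\ge c/\rho_j$, if $c$ is small enough. They form $I_j$. For $k\in I_j$ the set $\phi(B_k)$ lies within bounded distance of $\phi(J)$, and $(b)$ follows from the distortion theorem. By~\eqref{el} we have $2^j\le|\phi(2^k)|\le|\phi(1)|+4\pi k$, which completes the proof of~$(a)$.

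A horizontal segment of length $2r$ meets $\Sigma\cap B_j$ in a set of length at most $(2+2r\rho_j2^{-j})\cdot2/\rho_j$. So a disk of radius $r$ meets $\Sigma\cap B_j$ in a set of area at most $8r(1/\rho_j+r2^{-j})$. The sets $\phi(B_k)$, $k\in I_j$, are disjoint, and by $(b)$ they have area at least $c/\rho_j^2$ and diameter at most $C/\rho_j$. Comparing areas in the disk of radius $r+C/\rho_j$ and using $(a)$, we obtain~$(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3} $(ii)$]
Let $h\ge h_{u,v}$ near $0$ and choose $v<q<p<a<b<u$. As in section~\ref{proof12} we may assume that $a$ is large and that~\eqref{param} holds. Fix an even $j_0$ with $a^3<2^{j_0}$ and $2^{j_0+1}<b^{1/3}$. We choose $j_{n+1}\in I_{j_n}$ successively and uniformly at random. Independently, we choose $\us\in\mathcal S$ according to $\mathbb P$.

By Lemma~\ref{pieces}$(a)$ we have $j_{n+1}\ge2j_n$, and $L^n(2^{j_n/3})$ is non-decreasing. By Lemma~\ref{pieces}$(b)$, \eqref{g} and~\eqref{cube}, $L^n(2^{3j_n+3})$ is non-increasing. Hence $a_n^3<2^{j_n}$ and $2^{j_n+1}<b_n^{1/3}$. As $0\le s_n\le a_n^{1/3}$, this gives
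\[
\psi_n(B_{j_{n+1}})\subset B_{j_n}\subset\Omega_n .
\]
By~\eqref{el}, the nested sets $\Psi_n(B_{j_n})$ shrink to a point $z\in K(\us)$. We have $a<2^{j_0/3}\le P(z)\le2^{3j_0+3}<b$. By Lemmas~\ref{order} and~\ref{arcs}, $z$ is not an end of $K(\us)$, and so $e^z\in\RR(f)$. Let $Z$ be the set of all points obtained in this way, and let $\mu$ be the distribution of the random point.

Fix $z\in Z$ and put $\delta_n=2^{j_n}|\Psi_n'(z_n)|$. By Lemma~\ref{pieces}$(b)$,
\begin{equation}\label{delta}
\frac c{2^{j_n}\rho_{j_n}}\le\frac{\delta_{n+1}}{\delta_n}\le\frac C{2^{j_n}\rho_{j_n}} .
\end{equation}
For $n\ge1$, the probability of choosing the same $j_1,\dots,j_n$ and $s_0,\dots,s_{n-1}$ as for $z$ is therefore at most
\begin{equation}\label{cyl}
\frac1{p_{n-1}}\prod_{k=0}^{n-1}\frac C{2^{j_k}\rho_{j_k}^2}\le\frac{C^n\delta_n}{p_{n-1}\,\rho_{j_{n-1}}} .
\end{equation}
For small $t>0$ choose $n$ with $\delta_{n+1}/10<t\le\delta_n/10$. By~\eqref{delta} we have $1/t\le C^{n+1}b_0\cdots b_n$. Thus $n\to\infty$ as $t\to0$, and $t>1/u_n$ for small $t$, both uniformly in $z$.

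Put $D_k=D(z_k,2^{j_k-1})$. This disk meets no $B_j$ with even $j\ne j_k$, and $\psi_k(D_{k+1})\subset D_k$ by~\eqref{el}. So $\Psi_n$ is univalent in $D_n$. The number $r=5t\,2^{j_n}/\delta_n$ satisfies $c/\rho_{j_n}\le r\le2^{j_n-1}$, and the one quarter theorem gives $\overline D(z,t)\subset\Psi_n(D(z_n,r))$. Consequently a point $z'\in Z\cap\overline D(z,t)$, with data $(j_k')$ and $(s_k')$, has the same $j_1,\dots,j_n$ and $s_0,\dots,s_{n-1}$ as $z$, and $\phi(B_{j_{n+1}'})$ meets $D(z_n-2\pi is_n',r)$. We apply Lemma~\ref{pieces}$(c)$, with radius $\max\{r,1/\rho_{j_n}\}$, for each value of $s_n'$. Together with~\eqref{cyl} this yields
\begin{equation}\label{mu}
\mu(\overline D(z,t))\le\frac{C^nt}{p_{n-1}}\Bigl(\frac1{\rho_{j_n}}+\frac t{\delta_n\,\rho_{j_{n-1}}}\Bigr).
\end{equation}

By~\eqref{delta} we have $\log(10/\delta_{k+1})\le C(j_0+\dots+j_k)\le Cj_k$ for all $k$. Hence~\eqref{weight} gives
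\[
\omega(1/t)\le C\rho_{j_n}^2\quad\text{and}\quad\omega(1/t)\le C\Bigl(\frac{\delta_n}t\Bigr)^2\omega(1/\delta_n)\le C\Bigl(\frac{\delta_n\,\rho_{j_{n-1}}}t\Bigr)^2 .
\]
So the bracket in~\eqref{mu} is at most $C/\sqrt{\omega(1/t)}$. Since $t>1/u_n$, we have $h_{u,q}(t)\ge t/q_{n-1}$. Also $C^nq_{n-1}=o(p_{n-1})$. We conclude that
\[
\mu(\overline D(z,t))\le\tilde h(t):=\frac{h_{u,q}(t)}{\sqrt{\omega(1/t)}}
\]
for all $z\in Z$ and all sufficiently small $t$. Summing over a cover of $Z$ gives $\HH^{\tilde h}(Z)\ge1$. Since $\tilde h=o(h^\omega)$ and $\exp Z\subset\RR(f)$, Lemma~\ref{measure} shows that $\HH^{h^\omega}$ is not $\sigma$-finite on $\RR(f)$.
\end{proof}

\end{document}
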